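\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\allowdisplaybreaks

\title{An Elliptic Garnier System of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every rank $r\geq2$ we construct an explicit elliptic difference system in factorized form, with a Lax pair made of three-term relations. We prove that the system is birational, that it is the compatibility condition of this pair, and that it is isomonodromic. Yamada's elliptic Garnier system is obtained for $r=2$.
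\end{abstract}

\section{Introduction}

Yamada's multivariate extension \cite{Y17} of the elliptic Painlev\'e equation \cite{NTY,Sakai} has a very simple form. Its unknowns are two theta functions, and each is updated by product conditions at the zeros of the other. The main theorem of \cite{Y17} identifies these conditions with the compatibility of a linear problem of rank two. Here we extend the system and the theorem to every rank $r$. For each integer $n>r/2$ we obtain factorized equations in $2(r-1)(n-1)$ variables. They define a birational time evolution, they are necessary and sufficient for the compatibility of a Lax pair of contiguous type, and they preserve the monodromy of an $r\times r$ elliptic difference equation.

In rank two, another explicit elliptic Garnier system is due to Ormerod and Rains \cite{OR}. The isomonodromic meaning of Yamada's equations and their relation to \cite{OR} were left open in \cite{Y17}; we address both. In higher rank, explicit systems are known in the differential and $q$-difference cases (see, e.g., \cite{MT,Park}). In the elliptic case, Rains \cite{Rains16,Rains25} proved the existence of isomonodromic deformations in much greater generality than ours. As he points out in the introduction of \cite{Rains25}, his methods do not effectively produce explicit Lax pairs. Nijhoff and Delice \cite{ND} proposed matrix relations which are expected to give higher-rank systems after an elimination. We know of no earlier factorized elliptic system in arbitrary rank.

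Several of our tools are borrowed. The triangular arrays below are modelled on the Fock--Goncharov coordinates for triples of flags \cite{FG}, and the matrix factorizations on the Chamber Ansatz \cite{BFZ}. The constraint \eqref{E0} has the form of the discrete-time Ruijsenaars, or nested Bethe, equations \cite{NRK}, which were derived from three-term linear problems in \cite{KLWZ}. Our coordinates are of Gelfand--Tsetlin type, as in \cite{GKLO}.

Section~\ref{s2} defines the system and solves it by a sequence of linear interpolation problems (Theorem~\ref{th:bir}). Section~\ref{s3} introduces the contiguous relations. Section~\ref{s4} contains the main result, on compatibility (Proposition~\ref{pr:nec} and Theorem~\ref{th:main}). Section~\ref{s5} gives the isomonodromic interpretation (Theorem~\ref{th:iso}). The parameters are generic throughout, and special solutions are not treated.

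\section{Set up of the interpolation problems}\label{s2}

Let $\Lambda=\BZ+\tau\BZ$ with $\operatorname{Im}\tau>0$, and let $[x]$ be the odd Jacobi theta function with zero set $\Lambda$. A meromorphic function $f$ has \emph{type} $(d,\gamma)$ if
\[
f(x+1)=(-1)^df(x),\qquad f(x+\tau)=(-1)^de^{-2\pi\ii(dx-\gamma)-\pi\ii d\tau}f(x).
\]
We call $d$ the order. Thus $[x-u]$ has type $(1,u)$ and $[2x]$ has type $(4,0)$. Points are always counted modulo $\Lambda$. For $d\geq1$, the entire functions of type $(d,\gamma)$ form a space of dimension $d$, and a nonzero one has $d$ zeros with sum $\gamma$. The even entire functions of type $(2m,0)$ form a space of dimension $m+1$. In particular,
\begin{equation}\label{even}
\text{every entire function of type $(2,0)$ is even.}
\end{equation}

Fix integers $r\geq2$ and $n>r/2$. Take complex parameters $h$, $\lambda$, $u_1,\dots,u_{2n+4}$ and $\alpha^0_j,\alpha^1_j$ $(1\leq j\leq r-2)$ with
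\begin{equation}\label{bal}
r(\lambda-h)=\sum_iu_i-\sum_j(\alpha_j^0+\alpha_j^1).
\end{equation}
We assume that the only integer linear relations among them modulo $\Lambda$ are the multiples of \eqref{bal}. The parameters depend on a time $t\in\BZ$ by
\[
\alpha_j^{t+2}=\alpha_j^t,\qquad u_i^0=u_i,\qquad u_i^{t+1}=u_i^t\pm h.
\]
At each step the signs may be chosen freely, provided that each sign occurs $n+2$ times. For $\ep=\pm1$ put $I^{t,\ep}=\{i: u_i^{t+\ep}=u_i^t-h\}$ and
\[
U^t(x)=\prod_i[x-u_i^t],\qquad A^{t,\ep}(x)=\prod_{i\in I^{t,\ep}}[x-u_i^t],\qquad K_a^t(x)=\prod_{j\geq a}\omega_j^t(x),
\]
where $\omega^t_j(x)=[x-\alpha_j^t]$ for $1\leq j\leq r-2$, and $\omega_j^t=1$ otherwise.

We usually omit the label $(t,\ep)$. A prime refers to the label $(t+\ep,-\ep)$, and a superscript $\pm$ to $(t,\pm1)$. We also write $x'=-x-h$. For instance, $A(x)A'(x+h)=U(x)$.

The unknown attached to $(t,\ep)$ is an \emph{array} $\Delta_{ab}(x)$, $a,b\geq0$, $a+b\leq r$, of the form
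\begin{equation}\label{array}
\Delta_{ab}(x)=K_a(h+x)K_b(h-x)w_{ab}(x)D_{ab}(x),\qquad \Delta_{ba}(-x)=(-1)^{ab}\Delta_{ab}(x),
\end{equation}
with the fixed factors
\begin{gather*}
w_{ab}(x)=[2x]^{\min(a,b)}\quad(a,b\geq1),\qquad w_{a0}(x)=w_{0a}(-x)=A(x)K'_{r-a}(-x)\quad(0<a<r),\\
w_{00}(x)=A(x)A(-x),\qquad w_{r0}(x)=w_{0r}(-x)=U(x)K_0'(-x).
\end{gather*}
At the three corners we put $D_{ab}=1$. Elsewhere $D_{ab}$ is an entire function such that $\Delta_{ab}$ has type $(2n+2r-2,(a-b)\lambda)$. By \eqref{bal}, the corners $\Delta_{00}$ and $\Delta_{r0}$ have types $(2n+2r,0)$ and $(2n+2r,r\lambda-2h)$.

For $a,b\geq1$ the order of $D_{ab}$ is $2n+a+b-4\min(a,b)\geq2$. For $0<a<r$ we write
\[
F_a=D_{a,r-a},\qquad G_a=D_{a0}.
\]
The type of $G_a$ is $(n,\gamma_a)$, where
\begin{equation}\label{gamma}
\gamma_a=a\lambda+\sum_{j<a}(\alpha_j-h)+\sum_{j\geq r-a}\alpha'_j-\sum_{i\in I}u_i .
\end{equation}
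Equation \eqref{bal} gives $\gamma_a+\gamma'_{r-a}=-nh$. We may therefore require that adjacent arrays match:
\begin{equation}\label{match}
F_a^+=F_a^-,\qquad G'_c(x')=(-1)^{ac}G_a(x)\qquad(a+c=r).
\end{equation}
Substitution in \eqref{array} then gives, for $a+c=r$ and $0\leq a\leq r$,
\begin{equation}\label{rho}
\Delta_{a0}(x)=(-1)^{ac}\rho(x)\Delta'_{c0}(x'),\qquad \rho(x)=\frac{\Delta_{r0}(x)}{\Delta'_{00}(x+h)}=\frac{K_0(h-x)A(x)}{K_0'(h-x')A'(x')}.
\end{equation}

Let $\cE$ be the set of points congruent modulo $\Lambda+h\BZ$ to some $\pm u_i$, $\pm\alpha_j^t$ or point of $\frac12\Lambda$. It contains the zeros of all the fixed factors. Two entries are \emph{neighbours} if their indices differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. An array is \emph{regular} if the zeros of each $D_{ab}$ are simple, lie outside $\cE$, and are not zeros of a neighbour.

A \emph{chain} is a family of regular arrays $\Delta^{t,\ep}$ which satisfy \eqref{match} and the constraints
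\begin{equation}\label{E0}
\frac{\Delta_{a+1,b}\,\Delta_{a,b-1}\,\Delta_{a-1,b+1}}{\Delta_{a,b+1}\,\Delta_{a-1,b}\,\Delta_{a+1,b-1}}=-1\qquad\text{at the zeros of }D_{ab}\quad(a,b\geq1,\ a+b<r).
\end{equation}
The \emph{elliptic Garnier system of rank $r$} consists of the following equations for a chain, where $a+c=r$ and $0<a<r$:
\begin{alignat}{2}
\frac{\Delta_{a1}(x)\,\Delta'_{c1}(x')}{\Delta_{a-1,1}(x)\,\Delta'_{c-1,1}(x')}&=(-1)^r&\qquad&\text{at the zeros of }G_a,\label{E1}\\
\frac{\Delta^+_{a,c-1}(x)}{\Delta^+_{a-1,c}(x)}&=\frac{\Delta^-_{a,c-1}(x)}{\Delta^-_{a-1,c}(x)}&&\text{at the zeros of }F_a.\label{E2}
\end{alignat}

\begin{Remark}\label{rem:23}
For $r=2$ there are no $\alpha_j$ and no constraints \eqref{E0}. With $F=F_1$ and $G=G_1$ the system reads
\begin{alignat*}{2}
[2x][2x']F(x)F'(x')&=A(-x)A'(-x')G(-x)G'(-x')&\qquad&\text{if }G(x)=0,\\
\frac{A^+(x)G^+(x)}{A^+(-x)G^+(-x)}&=\frac{A^-(x)G^-(x)}{A^-(-x)G^-(-x)}&&\text{if }F(x)=0.
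\end{alignat*}
Choose the signs in $u_i^{t+1}=u_i^t\pm h$ independently of $t$, and put $z=\sqrt k\,e^{2\pi\ii x}$, $q=e^{4\pi\ii h}$, $N=n+1$. Then $A^+$, $A^-$, $G^+$, $G^-$ are the functions $A(k/z)$, $B(z)$, $G(z)$, $\underline G(k/z)$ of \cite{Y17}, up to normalization and powers of $z$ which cancel. We obtain \cite[(4.2), (4.3)]{Y17}, and \eqref{bal} becomes $k^2\ell^2=q\prod a_ib_i$.

For $r=3$ put $F=F_2$, $D=D_{11}$ and $\omega=\omega_1$. Equations \eqref{E0}--\eqref{E2} become
\begin{alignat*}{2}
\omega'(x)F(x)G_1(x)G_2(-x)&=\omega'(-x)F(-x)G_1(-x)G_2(x)&\qquad&\text{if }D(x)=0,\\
[2x]D(x)F'(x')&=-A(-x)\omega'(-x)G_1(-x)D'(x')&&\text{if }G_1(x)=0,\\
A^+(x)G_2^+(x)D^-(x)&=A^-(x)G_2^-(x)D^+(x)&&\text{if }F(x)=0.
\end{alignat*}
\end{Remark}

We now solve the system row by row. \emph{Row $m$} is the family $(D_{ab})_{a+b=m}$, and its \emph{inner part} consists of the entries with $a,b\geq1$. Consider the following collections of values:
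\begin{alignat*}{2}
\mu^{(m)}&:\ \Delta_{a+1,b}/\Delta_{a,b+1}&\quad&\text{at the zeros of the entries $D_{ab}$ of row $m$},\\
\nu^{(m)}&:\ \Delta_{a,b-1}/\Delta_{a-1,b}&&\text{at the zeros of the inner entries $D_{ab}$ of row $m$}.
\end{alignat*}
They are values of sections of the line bundle of type $(0,2\lambda)$. The zeros come in pairs, $x$ for $D_{ab}$ and $-x$ for $D_{ba}$. By \eqref{array}, the two values at a pair have product $(-1)^m$, so there is one free nonzero value for each pair. The constraint \eqref{E0} says that $\mu\nu=-\Delta_{a+1,b-1}/\Delta_{a-1,b+1}$, which is consistent with the pairing.

\begin{Lemma}\label{le:int}
For $1\leq m<r$ the maps
\begin{align*}
(\text{row }m,\ \text{row }m+1)&\mapsto(\text{row }m,\ G_{m+1},\ \mu^{(m)}),\\
(\text{row $m$ up to a scalar},\ \text{row }m+1)&\mapsto(\text{row }m+1,\ \nu^{(m+1)})
\end{align*}
are birational, and their inverses are found by solving linear equations. Here $G_{m+1}$ is omitted if $m=r-1$.
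\end{Lemma}

\begin{proof}
(i) Put $z_m=nm-\lfloor m/2\rfloor$. From the orders of the $D_{ab}$, row $m$ has $z_m$ pairs of zeros and depends linearly on $z_{m+1}-n+1$ coefficients. The inner part of row $m+1$ has $z_{m+1}-n$ pairs of zeros and depends linearly on $z_m$ coefficients. So each map goes between irreducible varieties of the same dimension. The fibres are given by linear equations, and it suffices to show that the fibre through a generic point is that point.

(ii) Let $\cD_0,\dots,\cD_{2m}$ be the zero divisors of
\[
D_{0,m},\ D_{1,m},\ D_{1,m-1},\ D_{2,m-1},\ \dots,\ D_{m,1},\ D_{m,0}.
\]
Divide a solution of the homogeneous linear equations, entry by entry, by the given row. We obtain elliptic functions $f_l$, with $l$ odd for the first map and $l$ even for the second, such that
\begin{itemize}\itemsep0pt
\item the poles of $f_l$ are bounded by $\cD_l$, and $f_{2m-l}(x)=f_l(-x)$;
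\item $f_{l+1}-f_{l-1}$, as a section of $\mathcal O(\cD_{l-1}+\cD_{l+1})$, vanishes on $\cD_l$.
\end{itemize}
For the first map we include $f_{-1}=f_{2m+1}=0$, with $\cD_{-1}=\cD_{2m+1}=0$. We must show that all $f_l$ are equal to one constant. These conditions form a linear system of fixed size for arbitrary nonzero $D_{ab}$. By semicontinuity, one choice of the divisors is enough.

(iii) Put $X_0=0$, and take generic effective divisors $X_1,\dots,X_m$ with
\[
\deg X_{2a+1}=n-1-a,\qquad\deg X_{2a}=n+m-3a.
\]
These degrees are positive since $2n>r$. Choose
\[
\cD_l=X_l+X_{l+1}+(x_l)\quad(0\leq l<m),\qquad\cD_m=X_m+\iota X_m,\qquad\cD_{2m-l}=\iota\cD_l,
\]
where $\iota(x)=-x$ and the point $x_l$ is fixed by the prescribed sum of zeros. These divisors have the required degrees. The points of the $X_l$, the points $x_l$, and their negatives are all distinct.

Each point of $\cD_l$, with at most one exception, lies on $\cD_{l+1}$ but not on $\cD_{l+2}$, or on $\cD_{l-1}$ but not on $\cD_{l-2}$. By the second condition, $f_l$ has no pole at such a point. Hence $f_l$ has at most one simple pole and is constant. Finally $f_{l+1}=f_{l-1}$, by the condition at $x_l$ if $l<m$, and by symmetry if $l\geq m$.
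\end{proof}

All our equations are invariant under the \emph{gauge transformations}
\[
\Delta^{t,\ep}_{ab}\mapsto\kappa_a^t\kappa_b^t\kappa^{t+\ep}_{r-a-b}\Delta_{ab}^{t,\ep},\qquad\kappa_a^t\in\mathbb C^*,\quad\kappa_0^t=\kappa_r^t=1.
\]
Let $\eta_a$ be the collection of values of $\Delta_{a1}/\Delta_{a-1,1}$ at the $n$ zeros of $G_a$. We call $(G_a,\eta_a)_{0<a<r}$ the \emph{side data} of an array, and $(\text{row }r,\nu^{(r)})$ its \emph{base data}.

\begin{Theorem}\label{th:bir}
Generic side data for one array extend to a solution of \eqref{E0}--\eqref{E2}, unique up to gauge. The side data modulo gauge form a rational variety of dimension $2(r-1)(n-1)$, and the time evolution $t\mapsto t+1$ is birational.
\end{Theorem}

Here and below, a generic solution is one whose initial data avoid countably many proper subvarieties.

\begin{proof}
Row $1$ is given by $G_1$. Suppose that rows $1,\dots,m$ have been found from $G_1,\dots,G_m$ and $\eta_1,\dots,\eta_{m-1}$, and that $(\text{row }m,\nu^{(m)})$ is generic. Then \eqref{E0} gives $\mu^{(m)}$ at the inner zeros. At the zeros of $G_m$ it equals $\Delta_{m+1,0}/(\eta_m\Delta_{m-1,1})$. So $(\text{row }m,G_{m+1},\mu^{(m)})$ is generic. By Lemma~\ref{le:int}, row $m+1$ is uniquely determined, the pair of rows $m$, $m+1$ is generic, and so is $(\text{row }m+1,\nu^{(m+1)})$.

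Thus generic side data determine one array satisfying \eqref{E0}. It is regular, because any two consecutive rows are generic, and its base data are generic. Conversely, the second map of Lemma~\ref{le:int} and \eqref{E0} recover rows $r-1,\dots,1$ from the base data, each up to a scalar. These scalars are the gauge parameters $\kappa^{t+\ep}$.

Equations \eqref{match} and \eqref{E1} give an isomorphism between the side data of $\Delta^{t,+}$ and of $\Delta^{t+1,-}$. Equations \eqref{match} and \eqref{E2} say that $\Delta^{t+1,-}$ and $\Delta^{t+1,+}$ have the same base data. This proves existence, uniqueness and birationality.

A gauge transformation multiplies $G_a$ by $\kappa_a\kappa'_c$ and $\eta_a$ by $\kappa_a\kappa'_{c-1}/(\kappa_{a-1}\kappa'_c)$, where $c=r-a$. If all these factors equal $1$, then $\kappa_a^2=\kappa_{a-1}\kappa_{a+1}$, which has finitely many solutions. So the gauge group rescales all the $G_a$ and $\eta_a$ independently. The quotient is an open subset of a product of $r-1$ projective bundles with base and fibre $\mathbb P^{n-1}$.
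\end{proof}

\section{The contiguous relations}\label{s3}

Fix a chain. We consider functions $y^{t,\ep}_{ab}(x)$, $a,b\geq0$, $a+b\leq r-1$, with the identifications
\begin{equation}\label{glue}
y^+_{ac}(x)=y^-_{ac}(x),\qquad y_{a0}(x)=(-1)^{ac}y'_{0c}(x+h)\qquad(a+c=r-1).
\end{equation}
The Lax pair consists of the relations
\begin{equation}\label{Lax}
\Delta_{a+1,b+1}\,y_{ab}-\Delta_{a+1,b}\,y_{a,b+1}+\Delta_{a,b+1}\,y_{a+1,b}=0\qquad(a+b\leq r-2),
\end{equation}
called $L_2$ for $\ep=1$ and $L_3$ for $\ep=-1$. For $r=2$ there is a single function $y_t$ at each time, with $y_{10}=y_t(x+h)$, $y_{01}=y_t(x-h)$ and $y_{00}=y_{t+\ep}(x)$. In that case \eqref{Lax} is the Lax pair of \cite{Y17}.

If $y$ is a solution, then so is $\check y_{ab}(x)=(-1)^{ab}y_{ba}(-x)$. Define three vectors of length $r$ by
\[
\varphi_i=\frac{y_{i-1,0}}{\Delta_{i0}},\qquad\chi_i=\frac{y_{i-1,r-i}}{\Delta_{i,r-i}},\qquad\psi_i=\frac{y_{r-i,0}}{\Delta_{r-i,0}},
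\]
and let $\check\varphi,\check\chi,\check\psi$ be the same vectors for $\check y$. For one array and a generic $x$, the vector $\chi$ can be chosen freely and determines the solution of \eqref{Lax}.

Let $E_{il}$ be the matrix units, and put $e_i(s)=1+sE_{i,i+1}$ and
\[
s_{ib}=\frac{\Delta_{i-1,b+1}\Delta_{i+1,b}}{\Delta_{ib}\Delta_{i,b+1}}\qquad(i\geq1,\ b\geq0,\ i+b<r).
\]
Let $P$ be the product of the matrices $e_i(s_{ib})$, applied in the lexicographic order of $(b,i)$. The factor applied first stands on the right. Define $s^*_{ib}$ and $S$ in the same way from the rotated array $\Delta^*_{ib}=\Delta_{r-i-b,b}$. Finally, let $\Sigma=\operatorname{diag}((-1)^{r-i})$, and let $J$, $Q$ be the antidiagonal matrices with
\[
J_{r+1-l,l}=\frac{\Delta_{l0}}{\Delta_{l-1,0}},\qquad Q_{r+1-l,l}=(-1)^{l-1}\frac{\Delta_{l,r-l}}{\Delta_{l-1,r-l+1}}.
\]

\begin{Lemma}\label{le:mat}
We have
\begin{gather*}
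\chi=P\varphi,\qquad\psi=J\varphi,\qquad\check\psi(-x)=S(x)\psi(x),\\
\check\chi(-x)=Q(x)\chi(x),\qquad\rho(x)\varphi(x)=\Sigma\check\psi'(x').
\end{gather*}
Consequently $S(-x)=S(x)^{-1}$ and
\begin{equation}\label{R}
R(x):=J(-x)^{-1}S(x)J(x)=P(-x)^{-1}Q(x)P(x).
\end{equation}
\end{Lemma}

\begin{proof}
Relation \eqref{Lax} can be written in either of the forms
\[
\frac{y_{a,b+1}}{\Delta_{a+1,b+1}}=\frac{y_{ab}}{\Delta_{a+1,b}}+s_{a+1,b}\frac{y_{a+1,b}}{\Delta_{a+2,b}},\qquad
\frac{y_{a,b+1}}{\Delta_{a,b+1}}=\frac{y_{a+1,b}}{\Delta_{a+1,b}}+s^*_{r-1-a-b,b}\frac{y_{ab}}{\Delta_{ab}}.
\]
Applying these in the stated order gives the formulas with $P$ and $S$. The formulas with $J$ and $Q$ follow from the definitions, and the one with $\rho$ from \eqref{rho} and \eqref{glue}. The formula with $S$, applied to $\check y$, gives $S(-x)S(x)=1$. Both sides of \eqref{R} map $\varphi(x)$ to $\check\varphi(-x)$.
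\end{proof}

Combining the relations of the lemma for $y$ and $\check y$, we obtain for each sign $\ep$ the equation
\begin{gather}
L_1^\ep:\quad\chi(x-h)=\frac{\Delta_{r0}(-x-h)}{\Delta_{r0}(x-h)}N^\ep(x)Q(x+h)\chi(x+h),\nonumber\\
N(x)=P(x-h)\,\Sigma S'(x)\Sigma\,P(-x-h)^{-1}.\label{L1}
\end{gather}
The vector $\chi$, the matrix $Q$ and the function $\Delta_{r0}$ do not depend on $\ep$. Thus $L_1^+$ and $L_1^-$ are two equations for the same vector at time $t$, obtained through the times $t+1$ and $t-1$. As in \cite{Y17}, the Lax pair is \emph{compatible} if these equations coincide, that is, if $N^+=N^-$ for all $t$.

Let $\cU$ be the group of upper unitriangular matrices whose entries above the diagonal have type $(2,0)$ in the last column and are elliptic in the other columns.

\begin{Lemma}\label{le:coef}
The matrices $P(\pm x-h)$ and $S(x)$ belong to $\cU$. Up to entire factors and ratios of the functions $D_{ab}$,
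\[
s_{ib}(x)\sim[2x]^{m}\frac{\omega_{i-1}(x+h)}{\omega_i(x+h)},\qquad
s^*_{ib}(x)\sim\omega_i'(-x)^{-\delta_{b,0}}\,\omega'_i(x)^{-\delta_{b,r-1-i}},
\]
where $m$ is an integer depending on $i$ and $b$.
\end{Lemma}

\begin{proof}
Only $s_{r-1,0}$ and $s^*_{r-1,0}$ involve a corner. Their types are $(2,-2h)$ and $(2,0)$, and the other coefficients are elliptic.

In $s_{ib}$ the factors $K$ contribute $(\omega_{i-1}/\omega_i)(x+h)$. The factors $w$ in the denominator are powers of $[2x]$, except for $w_{i0}$, which divides $w_{i+1,0}$. In $s^*_{ib}$ the factors $K$ cancel. With $a=r-1-i-b$, the remaining fixed factor is
\[
\frac{w_{a+1,b+1}w_{ab}}{w_{a+1,b}w_{a,b+1}}=[2x]^{\delta_{a,b}}\omega_i'(-x)^{-\delta_{b,0}}\omega_i'(x)^{-\delta_{a,0}}.\qedhere
\]
\end{proof}

Next we describe the poles outside $\cE$. Call $\Delta_{i0},\dots,\Delta_{i,r-i}$ the \emph{chambers} of index $i$ of $P$, for $1\leq i\leq r$. We say that the factor $e_i(s_{ib})$ \emph{leaves} $\Delta_{ib}$ and \emph{enters} $\Delta_{i,b+1}$. We use the same terms for $S$ and $\Sigma S\Sigma$, with the array $\Delta^*$, and for the inverse products, read backwards. A \emph{word} is a concatenation of such products in which the final chambers of each piece agree with the initial chambers of the next, up to factors having no zeros or poles outside $\cE$.

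At each stage of a word there is one current chamber $\Gamma_i$ of each index, and $\Gamma_i$, $\Gamma_{i+1}$ are neighbours. A factor $e_i(s)$ replaces $\Gamma_i$ by a neighbour $\Gamma_i^{\rm new}$, and
\begin{equation}\label{chamber}
s=\pm\frac{\Gamma_{i-1}\Gamma_{i+1}}{\Gamma_i\Gamma_i^{\rm new}},
\end{equation}
where $\Gamma_0$ stands for an entire function.

\begin{Lemma}\label{le:app}
Let $x_0\notin\cE$. Suppose that to each chamber of a word which vanishes at $x_0$ we have assigned a function $\theta$ with at most a simple pole at $x_0$. Suppose that, modulo functions holomorphic at $x_0$, the factor entering this chamber has coefficient $\theta$ and the factor leaving it has coefficient $-\theta$, whenever these factors exist. At each stage let $g$ be the product of the $e_i(\theta)$ over the vanishing current chambers. Then $g_{\rm final}^{-1}\cdot(\text{word})\cdot g_{\rm initial}$ is holomorphic at $x_0$.
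\end{Lemma}

\begin{proof}
By regularity, two vanishing current chambers never have consecutive indices. Hence the factors of $g$ commute. It suffices to show that $g_{\rm after}^{-1}e_i(s)g_{\rm before}$ is holomorphic for every factor of the word.

If $\Gamma_i$ or $\Gamma_i^{\rm new}$ vanishes, then the other one and $\Gamma_{i\pm1}$ do not. All the matrices commute, and the result is $e_i(s+\theta)$ or $e_i(s-\theta)$ respectively, which is holomorphic. Otherwise $g$ is unchanged, and
\[
g^{-1}e_i(s)g=1+s\big(E_{i,i+1}-\theta_{i-1}E_{i-1,i+1}+\theta_{i+1}E_{i,i+2}-\theta_{i-1}\theta_{i+1}E_{i-1,i+2}\big).
\]
Here $\theta_{i\pm1}$ is present only if $\Gamma_{i\pm1}$ is a vanishing chamber. Its pole is cancelled by the numerator of \eqref{chamber}.
\end{proof}

\section{Compatibility conditions}\label{s4}

Fix $t$ and put $H=N^+(N^-)^{-1}$. Writing $S_\pm$ for the matrix $S'$ with $\ep=\pm1$, we have
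\begin{align}
H(x)={}&P^+(x-h)\cdot\Sigma S_+(x)\Sigma\cdot P^+(-x-h)^{-1}\nonumber\\
&\cdot P^-(-x-h)\cdot\Sigma S_-(x)^{-1}\Sigma\cdot P^-(x-h)^{-1}.\label{H}
\end{align}
By \eqref{match} and \eqref{rho} this is a word whose final and initial chambers agree, so we can read it cyclically. The chambers of index $a<r$ at its six junctions correspond to the functions
\begin{equation}\label{six}
F_a(\pm x-h),\qquad G_a^+(\pm x-h),\qquad G_a^-(\pm x-h).
\end{equation}

\begin{Lemma}\label{le:res}
Consider a zero outside $\cE$ of a chamber of \eqref{H}. The sum of the coefficients of the entering and leaving factors is holomorphic there if and only if the corresponding equation \eqref{E0}, \eqref{E1} or \eqref{E2} holds at this zero.
\end{Lemma}

\begin{proof}
For a chamber inside $P^{\pm1}$ the sum is, up to sign,
\[
s_{a,b-1}+s_{ab}=\frac{\Delta_{a+1,b}\Delta_{a,b-1}\Delta_{a-1,b+1}+\Delta_{a,b+1}\Delta_{a-1,b}\Delta_{a+1,b-1}}{\Delta_{a,b-1}\Delta_{ab}\Delta_{a,b+1}}.
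\]
This gives \eqref{E0}. The same holds inside $S^{\pm1}$, since the rotation $\Delta\mapsto\Delta^*$ exchanges the two terms of the numerator.

Now let $a+c=r$. From \eqref{array} we have $s^*_{a,c-1}(x)=-s^*_{a0}(-x)$. Hence the sum at a junction is, up to sign and a substitution $x\mapsto\pm x-h$, one of
\begin{align*}
s_{a0}(x)+s^{*\prime}_{a0}(x')&=\frac{\Delta_{a+1,0}(x)}{\Delta_{a0}(x)}\left(\frac{\Delta_{a-1,1}(x)}{\Delta_{a1}(x)}-(-1)^r\frac{\Delta'_{c1}(x')}{\Delta'_{c-1,1}(x')}\right),\\
s^+_{a,c-1}-s^-_{a,c-1}&=\frac{\Delta_{a+1,c-1}}{\Delta_{ac}}\left(\frac{\Delta^+_{a-1,c}}{\Delta^+_{a,c-1}}-\frac{\Delta^-_{a-1,c}}{\Delta^-_{a,c-1}}\right).
\end{align*}
In the first line we used \eqref{rho}. These expressions give \eqref{E1} and \eqref{E2}.
\end{proof}

Call a chain \emph{separated} if, for each $t$ and $a$, no two of the functions \eqref{six} have a common zero.

\begin{Proposition}\label{pr:nec}
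If the Lax pair of a separated chain is compatible, then \eqref{E1} and \eqref{E2} hold. Moreover, a generic solution of the system is separated, provided that no step of the parameters undoes the previous one, i.e., $I^{t,+}\neq I^{t,-}$ for all $t$.
\end{Proposition}

\begin{proof}
The entry $H_{a,a+1}$ is the sum of the coefficients of all factors $e_a$ in \eqref{H}, and it vanishes by assumption. At a zero of one of the functions \eqref{six}, any other vanishing chamber of index $a$ lies inside one of the six pieces. Its two poles cancel by \eqref{E0}. So the remaining two poles cancel as well, and Lemma~\ref{le:res} gives the first statement.

Each of $F_a$, $G_a^\pm$ is part of the base data or the side data, which modulo gauge are birational coordinates on the space of solutions. Each ranges over a linear system without base points. Hence the pairs formed by a solution and a zero of one of the functions \eqref{six} make up an irreducible variety. If two of these functions had a common zero generically, they would therefore have the same zeros, and the same sum of zeros.

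Eliminate $\lambda$ by \eqref{bal}. The coefficient of $u_i$ in the sum of zeros is $\pm(2a-r)/r$ for $F_a(\pm x-h)$. For $G_a^\ep(\pm x-h)$ it is $\pm(a/r-1)$ if $i\in I^{t,\ep}$, and $\pm a/r$ otherwise. So two sums can agree only if $2a=r$ and one of the following holds: both functions come from $F_a$, or they are $G_a^+(\pm x-h)$ and $G_a^-(\mp x-h)$ with $I^{t,+}$, $I^{t,-}$ complementary. The coefficient of $h$ in the difference of the sums is then $\pm2(2n-r)$ or, by \eqref{gamma}, $\pm(2n+2)$. Neither is zero.
\end{proof}

For the converse we need a local fact, which will be used at the half periods.

\begin{Lemma}\label{le:half}
Let $R$, $\tilde R$ be $r\times r$ matrices holomorphic at $x_0$, such that $R(x_0)=\tilde R(x_0)$ is diagonal and invertible. Assume that the lower left $m\times m$ minor of $R$ has a zero of order exactly $m$ at $x_0$, for $1\leq m\leq r/2$. If $\tilde Rg=\tilde gR$ with meromorphic upper unitriangular matrices $g$, $\tilde g$, then $g$ and $\tilde g$ are holomorphic at $x_0$.
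\end{Lemma}

\begin{proof}
We use induction on $r$, the cases $r\leq1$ being trivial. The entry $\tilde R_{r1}=R_{r1}$ has a simple zero. Put
\[
R^\flat_{il}=R_{il}-R_{i1}R_{rl}/R_{r1}\qquad(1<i,l<r),
\]
and define $\tilde R^\flat$ in the same way. Both matrices are holomorphic, and at $x_0$ they equal the central block of $R(x_0)$. The lower left minor of size $m$ of $R^\flat$ is, up to sign, that of size $m+1$ of $R$ divided by $R_{r1}$. Moreover $\tilde R^\flat g^\circ=\tilde g^\circ R^\flat$, where $\circ$ denotes the central block. By induction, $g^\circ$ and $\tilde g^\circ$ are holomorphic.

For $1<i<r$, the entries $(r,i)$ and $(i,1)$ of $\tilde Rg=\tilde gR$ give
\[
R_{r1}g_{1i}=R_{ri}-\sum_{1<l\leq i}\tilde R_{rl}g_{li},\qquad
\tilde g_{ir}R_{r1}=\tilde R_{i1}-\sum_{i\leq l<r}\tilde g_{il}R_{l1}.
\]
The right sides vanish at $x_0$, so $g_{1i}$ and $\tilde g_{ir}$ are holomorphic. Hence $(\tilde Rg)_{ir}=(\tilde gR)_{ir}$ is holomorphic for all $i>1$. Subtracting $\tilde R_{i1}/R_{r1}$ times the last of these entries from the others, we see that $\sum_{1<l<r}\tilde R^\flat_{il}g_{lr}$ is holomorphic. As $\tilde R^\flat(x_0)$ is invertible, $g_{lr}$ is holomorphic for $1<l<r$. Finally,
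\[
R_{r1}g_{1r}=R_{rr}-\tilde R_{rr}-\sum_{1<l<r}\tilde R_{rl}g_{lr}
\]
vanishes at $x_0$. So $g$ is holomorphic, and so is $\tilde g=\tilde RgR^{-1}$.
\end{proof}

\begin{Theorem}\label{th:main}
For every $r\geq2$ and $n>r/2$, the Lax pair \eqref{Lax} of any chain satisfying \eqref{E1} and \eqref{E2} is compatible. Thus a separated chain has a compatible Lax pair if and only if it solves the elliptic Garnier system of rank $r$.
\end{Theorem}

\begin{proof}
Suppose that $H\neq1$. Choose a nonzero entry $f=H_{il}$, $i<l$, with $l-i$ minimal. This entry is unchanged when $H$ is conjugated by a meromorphic upper unitriangular matrix. In particular it is unchanged when the word \eqref{H} is rotated cyclically. It changes sign when $H$ is inverted. We prove four properties of $f$.

(i) \emph{$f$ is odd.} Since $S(-x)=S(x)^{-1}$, we have $N(-x)=N(x)^{-1}$. Hence $H(-x)=N^+(x)^{-1}H(x)^{-1}N^+(x)$.

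(ii) \emph{$f$ is holomorphic outside $\cE$.} Assign to each vanishing chamber of the cyclic word the coefficient of the factor which enters it. By Lemma~\ref{le:res}, the hypothesis of Lemma~\ref{le:app} holds, with $g_{\rm final}=g_{\rm initial}$. So a conjugate of $H$ is holomorphic at the point in question.

By Lemma~\ref{le:coef}, the only possible poles in $\cE$ are $\pm\alpha_j$ and $\pm h+x_0$, where $x_0\in\{0,\frac12,\frac\tau2,\frac{1+\tau}2\}$. These points are distinct. By (i), it suffices to treat the upper signs.

(iii) \emph{At $\alpha_j$, $f$ has at most a simple pole, and has none unless $l=j+1$.} By Lemma~\ref{le:coef}, the singular factors are among the following, and their poles are simple: the factors $e_j$ in $P^+(x-h)$ and $P^-(x-h)^{-1}$, the last factor $e_j$ of $\Sigma S_+\Sigma$, and the first factor $e_j$ of $\Sigma S_-^{-1}\Sigma$.

Rotate the word so that the last $e_j$ of $\Sigma S_+\Sigma$ is applied first. Consider the initial segment which ends with the first $e_j$ of $\Sigma S_-^{-1}\Sigma$. It contains all the singular factors. In $S$, the last $e_j$ is followed only by factors of index less than $j$. So every factor $e_{j+1}$ in the segment belongs to $P^+(x-h)$ or $P^-(x-h)^{-1}$, and its coefficient vanishes at $\alpha_j$ by Lemma~\ref{le:coef}.

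Now $f$ is a sum of products of coefficients, one from each of some factors $e_{l-1},e_{l-2},\dots,e_i$ applied in this order. Each product contains at most one singular coefficient. If it contains one and $l>j+1$, then it also contains the coefficient of an earlier factor $e_{j+1}$, which cancels the pole.

(iv) \emph{$f$ is holomorphic at $h+x_0$.} Put $g=(P^-)^{-1}P^+$. A rotation of \eqref{H} is the product of $g(x-h)$ and a matrix holomorphic at $h+x_0$. So it suffices to show that $g$ is holomorphic at $x_0$. By \eqref{R},
\[
R^-(x)g(x)=g(-x)R^+(x).
\]
We check the hypotheses of Lemma~\ref{le:half}. The matrices $S$ and $J^{\pm1}$ are holomorphic at $\pm x_0$. A function $v$ of type $(2m,\gamma)$ satisfies $v(x_0)=v(-x_0)$ if $x_0=0$ or $\frac12$, and $v(x_0)=e^{2\pi\ii\gamma}v(-x_0)$ in the other two cases. Therefore $S(x_0)=S(-x_0)=S(x_0)^{-1}$. Since $S(x_0)$ is unipotent, it equals $1$. It follows that $R^\ep(x_0)=J(-x_0)^{-1}J(x_0)$ is diagonal and invertible. It depends only on the types of the entries of $J$, and hence not on $\ep$.

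By \eqref{R}, the lower left $m\times m$ minor of $R^\ep$ equals that of $Q$, which is $\pm\Delta_{m,r-m}/\Delta_{0r}$. For $m\leq r/2$ it has a zero of order exactly $m$ at $x_0$, by \eqref{array}. So Lemma~\ref{le:half} applies.

Recall that $H\in\cU$ and $\omega_{r-1}=1$. By (i)--(iv), the function $\omega_{l-1}(x)\omega_{l-1}(-x)f(x)$ is odd, entire and of type $(2,0)$. It vanishes by \eqref{even}, a contradiction.
\end{proof}

For $r=2$ and the direction of Remark~\ref{rem:23}, we recover \cite[Proposition 4.1 and Theorem 4.2]{Y17}, where general position is assumed tacitly.

\section{Isomonodromic interpretation}\label{s5}

Equation \eqref{L1} has singularities which depend on the solution. We now remove them by a gauge transformation. Take a generic solution of the system. For each array, let $\cZ$ consist of the zeros of $G_1,\dots,G_{r-1}$ and the points $-\alpha'_j$. These points and their negatives are all distinct.

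\begin{Lemma}\label{le:T}
There is a matrix $T\in\cU$, holomorphic outside $\cZ$, such that $T(x)=T(-x)S(x)$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{le:coef}, \ref{le:app} and \ref{le:res}, $S$ is holomorphic outside $\cZ\cup-\cZ$. The matrix $(1+S)/2\in\cU$ satisfies the functional equation, and so does its product on the left with any even element of $\cU$. A rational function of $\wp(x)$ with poles only in $\cZ\cup-\cZ$ can have arbitrary principal parts on $-\cZ$. Multiply on the left by matrices $1+vE_{il}$, in order of increasing $l-i$, where $v$ is such a function, times $[x]^2$ if $l=r$. This removes the poles on $-\cZ$ one entry at a time.
\end{proof}

Choose such a $T$ for every array, and put
\[
M(x)=T(x)J(x)\Sigma\,T'(x')^{-1},\qquad B(x)=M(x)/\rho(x).
\]
We consider the symmetric elliptic difference equation (cf.\ \cite{OR,Rains25})
\begin{equation}\label{sym}
B^{t,\ep}(x)Z(x+h)=B^{t,\ep}(-x)Z(x-h),\qquad Z(-x)=Z(x).
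\end{equation}
Put $\Omega(x)=\operatorname{diag}(1,\dots,1,e^{4\pi\ii x+2\pi\ii\tau})$. The \emph{monodromy} of a nonsingular meromorphic matrix solution $Z$ is
\[
C(x)=Z(x)^{-1}\Omega(x)^{-1}Z(x+\tau).
\]
Up to transposition and the fixed gauge $\operatorname{diag}(1,\dots,1,[x]^2)$, this is the matrix which represents the weak monodromy in \cite[Section 2]{Rains11}.

\begin{Theorem}\label{th:iso}
{\rm(a)} The matrix $M$ is holomorphic and invertible except at $2n+2r$ points, which depend only on the parameters. At the $n+r$ zeros of $A'(x+h)K_0'(-x)$, it is holomorphic and its determinant has a simple zero. At the $n+r$ zeros of $A(-x)K_0(x+h)$, the same is true of $M^{-1}$. The array $\Delta$ is determined by $M$.

{\rm(b)} There are even matrices $W_t$, whose entries are ratios of theta functions, such that
\[
Z_{t+1}(x)=W_{t+1}(x)B^{t,+}(x)Z_t(x+h)
\]
maps the solutions of \eqref{sym} for $(t,+)$ bijectively to those for $(t+1,+)$. The monodromy is preserved: $C_{t+1}(x)$ is a constant scalar multiple of $C_t(x+h)$.
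\end{Theorem}

\begin{proof}
(a) By \eqref{rho}, $J'(x')=(-1)^{r-1}J(x)^{-1}$. Also $\Sigma J=(-1)^{r-1}J\Sigma$. Hence
\begin{equation}\label{inv}
M'(x')=M(x)^{-1},\qquad B'(x')=B(x)^{-1}.
\end{equation}
Moreover,
\[
\det M=\pm\frac{\Delta_{r0}}{\Delta_{00}}=\pm\frac{A'(x+h)K_0'(-x)}{A(-x)K_0(x+h)}.
\]
For the assertions on singular points it is thus enough to show that $M$ is holomorphic away from the zeros of $A(-x)K_0(x+h)$. Only the points of $\cZ$ need attention. There we use $T(x)=T(-x)S(x)$, in which $T(-x)$ is holomorphic.

At $-\alpha'_j$ the matrices $J$ and $T'(x')^{-1}$ are holomorphic. The only singular factor of $S$ is $e_j(s^*_{j0})$, which is applied before every $e_{j+1}$. So $S$ has at most a simple pole, confined to column $j+1$. Row $j+1$ of $J$ contains the factor $\omega_j'(-x)$. Hence $SJ$ is holomorphic.

At a zero of $G_a$ put $c=r-a$, $\sigma=s^*_{c0}(x)$ and $\sigma'=s^{*\prime}_{a0}(x')$. By Lemma~\ref{le:app}, the unitriangular matrices $T(x)e_c(-\sigma)$ and $T'(x')e_a(-\sigma')$ are holomorphic. It remains to examine $e_c(\sigma)J\Sigma e_a(-\sigma')$. A pole can occur only in rows $c,c+1$ and columns $a,a+1$. With $\beta=\Delta_{a0}/\Delta_{a-1,0}$, this block is
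\[
(-1)^c\begin{pmatrix}\sigma\beta&-\Delta_{a+1,0}/\Delta_{a0}-\sigma\sigma'\beta\\ \beta&-\sigma'\beta\end{pmatrix}.
\]
Three of the entries are holomorphic because $\beta$ vanishes. The upper right entry is, up to sign,
\[
\frac{\Delta_{a+1,0}}{\Delta_{a0}}\left(1-(-1)^r\frac{\Delta_{a1}(x)\Delta'_{c1}(x')}{\Delta_{a-1,1}(x)\Delta'_{c-1,1}(x')}\right),
\]
which is holomorphic by \eqref{E1}.

By uniqueness of the Bruhat decomposition, $M$ determines $J$ and $T$. The matrix $J$ gives the $G_a$. At the zeros of $G_a$, the entry $T_{c,c+1}$ has the same residues as $\sigma=\Delta_{a1}/(\beta\Delta_{a-1,1})$, and these give $\eta_a$. So $M$ determines the side data, and hence the array.

(b) Equation \eqref{sym} says that $Z(x)$ and $B(x)Z(x+h)$ are both even. By \eqref{inv}, the map $Z\mapsto B^{t,+}(x)Z(x+h)$ is a bijection from the solutions for $(t,+)$ to those for $(t+1,-)$. It remains to pass from $(t,-)$ to $(t,+)$. Put
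\[
V(x)=P(x-h)\Sigma\,T'(-x)^{-1},\qquad W_t(x)=\frac{\rho^+(x-h)}{\rho^-(x-h)}V^+(x)^{-1}V^-(x).
\]
Then $N(x)=V(x)V(-x)^{-1}$, so $(V^+)^{-1}V^-$ is even by Theorem~\ref{th:main}. The scalar factor is even by \eqref{rho}. Hence $W_t$ is even.

For an even $Z$, define $\chi$ by $\rho(x)\chi(x)=V(x+h)Z(x+h)$. Then $B(x)Z(x+h)=(TJP^{-1}\chi)(x)$. By Lemma~\ref{le:T} and \eqref{R}, this function is even if and only if $\chi(-x)=Q(x)\chi(x)$. This condition does not involve $\ep$. Since $Z$ for $\ep=-1$ and $W_tZ$ for $\ep=1$ define the same $\chi$, multiplication by $W_t$ is the required bijection.

Finally, every $T\in\cU$ satisfies $T(x+\tau)=\Omega(x)T(x)\Omega(x)^{-1}$, and $(V^+)^{-1}V^-$ belongs to $\cU$. The types of the $\Delta_{a0}$ give $J(x+\tau)=e^{2\pi\ii\lambda}\Omega(x)J(x)\Omega(x+h)^{-1}$, and $\rho$ has order $0$. So $Y=W_{t+1}B^{t,+}$ satisfies $Y(x+\tau)=\mathrm{const}\cdot\Omega(x)Y(x)\Omega(x+h)^{-1}$. This is the assertion on $C_t$.
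\end{proof}

\begin{Remark}
For $r=2$ the matrix $A(-x)M(x)$ is entire. Its entries have orders $\left(\begin{smallmatrix}n+2&n+4\\ n&n+2\end{smallmatrix}\right)$, its lower left entry is $\pm G$, and its determinant has $2n+4$ simple zeros, all in $\cE$. Choose two of these zeros, $x_1$ and $x_2$. Add a constant multiple of $[x+h]^2$ times the first column to the second, so that the second vanishes at $x_1$. Divide the second column by $[x-x_1][x+x_1+2h]$, and multiply the whole matrix by $[x+x_1+2h]$. Treat the first row in the same way at $x_2$, using $[x]^2$, $[x-x_2][x+x_2]$ and $[x+x_2]$.

Apart from scalar factors, the column operations are even in $x+h$ and the row operations are even in $x$. The result is an entire matrix whose four entries have the same type, of order $n+2$. This is a linear problem of the form studied in \cite[Section 3]{OR}, with $m=n-1$. Thus Yamada's system is an isomonodromic deformation of the Ormerod--Rains linear problem.
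\end{Remark}

\end{document}
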